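# Energy conditions and the freedom of the metric in quadratic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In modified gravity, the energy conditions on matter need not make gravity attractive. We show that in quadratic gravity with a nontachyonic Weyl-squared term they exclude no geometry, up to an arbitrarily small error. Every Lorentzian metric on any four-manifold can be approximated, globally and in every Hölder norm below Lipschitz, by smooth solutions whose matter source strictly obeys the null, weak, strong and dominant energy conditions. Locally the approximation holds in $C^{1,\gamma}$ for every $\gamma<1$, with bounded curvature and bounded source, so that geodesics converge as well. This regularity is optimal, because the energy conditions pass to $C^2$ limits.

## I. Introduction

In General Relativity (GR) an inequality on the matter is also an inequality on the curvature. The field equations $G_{ab}=8\pi G\,T_{ab}$ turn the strong energy condition (SEC) into $R_{ab}W^aW^b\ge0$ for timelike $W^a$, and the null energy condition (NEC) into $R_{ab}k^ak^b\ge0$ for null $k^a$. For an irrotational congruence of timelike geodesics, the Raychaudhuri equation

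$$\dot\theta+\tfrac13\theta^2+2\sigma^2=-R_{ab}W^aW^b \tag{1}$$

then forces focusing, which underlies the singularity theorems [1].

This restriction cannot be evaded by changing the metric slightly. Suppose that smooth, uniformly globally hyperbolic metrics with nonnegative timelike Ricci curvature converge locally uniformly to a smooth globally hyperbolic metric. Mondino, Ryborz and Sämann [2] proved that the limit also has nonnegative timelike Ricci curvature.

Capozziello, Lobo and Mimoso [3,4] considered theories with field equations

$$g(\Psi^i)\,(G_{ab}+H_{ab})=8\pi G\,T_{ab}. \tag{2}$$

They observed that an energy condition now constrains only a combination of $G_{ab}$ and $H_{ab}$, so that focusing need not follow. This leaves open how much of the geometrical restriction survives.

The evidence that we know of is of two kinds. First, there are particular geometries, such as wormholes [5,6] and warp drives [7], whose sources obey some energy conditions in some region. Second, the massive spin-2 field of quadratic gravity [8] can violate the NEC [9], and its waves carry negative averaged energy [10,11].

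In this work we answer the question for quadratic gravity, without assuming symmetry, weak fields or a particular topology. At the level of the metric and its light cones, no restriction survives. Locally the same holds at the level of the connection. The energy conditions constrain a limit only when the curvature converges too.

Our method borrows from several sources. Corrugating a metric with short waves goes back, in GR, to Isaacson, Choquet-Bruhat and Burnett [12]. Several null dusts were produced in this way by Huneau and Luk and by Touati [13], and averaging in higher-derivative theories was studied in [14]. The waves that we use are the helicity-one modes of Weyl gravity found by Riegert [15]. The model for our global statement, and for building it from deformations on small balls, is Lohkamp's theorem that Riemannian metrics of negative Ricci curvature are $C^0$-dense [16].

We use the signature $(-+++)$ and $c=1$. Indices are often suppressed, a dot denotes the complex bilinear metric contraction, and $X\odot Y=X\otimes Y+Y\otimes X$.

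## II. Energy conditions in quadratic theories of gravity

Consider the action

$$S=\frac1{16\pi G}\int\!\sqrt{-g}\,d^4x\,\left(R-2\Lambda-\alpha\,C_{abcd}C^{abcd}+\beta R^2\right)+S_M .\tag{3}$$

We assume throughout that $\alpha>0$. This is the sign for which the spin-2 mass $m_2=(2\alpha)^{-1/2}$ is real. The constants $\beta$ and $\Lambda$ are arbitrary.

Up to the Gauss–Bonnet term, the quadratic part of (3) is $\mathcal L=-2\alpha R_{ab}R^{ab}+\beta_1R^2$, with $\beta_1=\beta+2\alpha/3$. The field equations are of the type (2):

$$E_{ab}\equiv G_{ab}+\Lambda g_{ab}+H_{ab}=8\pi G\,T_{ab},\tag{4}$$

$$\begin{aligned}H_{ab}={}&-2\alpha\Box R_{ab}+(2\beta_1-\alpha)g_{ab}\Box R+2(\alpha-\beta_1)\nabla_a\nabla_bR\\&-4\alpha R_{acbd}R^{cd}+2\beta_1RR_{ab}-\tfrac12g_{ab}\mathcal L .\end{aligned}\tag{5}$$

The tensor $H_{ab}$ is the variational derivative of $\int\sqrt{-g}\,\mathcal L$ with respect to $g^{ab}$, and

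$$\nabla^aH_{ab}=0,\qquad H^a{}_a=6\beta\,\Box R.\tag{6}$$

As is usual in the study of energy conditions, matter is represented by its energy-momentum tensor alone. We write $T[g]$ for the conserved source that (4) assigns to a metric $g$.

We say that $T$ *strictly obeys the energy conditions* if

$$T(X,Y)>0,\qquad \left(T-\tfrac12\,g\operatorname{tr}T\right)(X,X)>0\tag{7}$$

for all nonzero causal vectors $X,Y$ in the same half of the light cone. This implies the null, weak, strong and dominant conditions. It is an open condition on $(g,T)$ and is unchanged by positive rescalings of $T$. It holds for a radiation fluid, $T=\rho\,(4W\otimes W+g)/3$ with $\rho>0$.

Our main result is global. Let $W$ be a unit timelike field, defined up to sign if $M$ is not time-orientable. Norms refer to the Riemannian metric $g_+=g+2W\otimes W$.

**Theorem 1.** *Let $(M,g)$ be any smooth Lorentzian four-manifold, and let $\epsilon$ be any positive continuous function on $M$. There are a smooth Lorentzian metric $\tilde g$ and a function $\rho>0$ such that, everywhere on $M$,*

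$$|\tilde g-g|<\epsilon,\qquad \left|T[\tilde g]-\tfrac13\rho\,(4W\otimes W+g)\right|<\epsilon\rho .\tag{8}$$

*In particular, $T[\tilde g]$ strictly obeys the energy conditions once $\epsilon$ is below a universal constant.*

*Moreover, fix $0<\gamma<1$ and a locally finite family of closed coordinate balls. The $C^{0,\gamma}$ norm of $\tilde g-g$ on each ball can be made smaller than a number prescribed for that ball.*

The density $\rho$ in this construction is large. The next result keeps the source and the curvature bounded.

By a *beam* we mean a pair of smooth functions $(u,\rho)$ on a contractible open set such that:

- $k=\nabla u$ is null and nowhere zero;
- $\rho>0$ and $\nabla_a(\rho k^a)=0$;
- some hypersurface is crossed transversally, and exactly once, by each integral curve of $k$.

**Theorem 2.** *Let finitely many beams $(u_I,\rho_I)$ be defined around a compact set $\mathcal K$, with $k_I\cdot k_{I'}\neq0$ on $\mathcal K$ for $I\ne I'$. For large $\lambda$ there are smooth metrics $g_\lambda$ near $\mathcal K$ such that, uniformly on $\mathcal K$,*

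$$\nabla^j(g_\lambda-g)=O(\lambda^{j-2}),\qquad T[g_\lambda]=T[g]+\sum_I\rho_I\,k_I\otimes k_I+O(\lambda^{-1}).\tag{9}$$

Thus $g_\lambda\to g$ in $C^{1,\gamma}$ for all $\gamma<1$, with bounded curvature. The Christoffel symbols converge uniformly. Hence geodesics with given initial data converge, and $R_{ab}[g_\lambda]\to R_{ab}[g]$ as distributions. Any defocusing present in $g$ is therefore present, on average and with the same strength, in $g_\lambda$.

This locates the regularity at which the energy conditions begin to restrict the geometry.

**Corollary.** *(i) Near any point, any metric is a limit in $C^{1,\gamma}$, for all $\gamma<1$, of metrics with uniformly bounded curvature and source that strictly obey the energy conditions.*

*(ii) Each of the four energy conditions is preserved under $C^2$ convergence to a smooth metric. In particular, (i) is false in $C^2$.*

*Proof.* (i) The method of characteristics gives three beams near the point, with pairwise nonparallel $k_I$. The tensor $t=\sum\rho_Ik_I\otimes k_I$ is traceless. It obeys (7), because a causal vector is orthogonal to at most one of the $k_I$. Multiply the $\rho_I$ by a constant so large that $T[g]+t$ obeys (7) on a compact neighborhood of the point, and apply Theorem 2.

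(ii) Let $S^{ab}$ have compact support. After two integrations by parts, $\int\sqrt{-g}\,E_{ab}S^{ab}$ is continuous in $(g,S)\in C^2\times C^2$.

Each energy condition states that this integral is nonnegative for a family of tensors $S=\varphi\,X\odot Y$, trace-reversed in the case of the SEC. Here $\varphi\ge0$ is a test function, and $X,Y$ have constant components in a local orthonormal frame. By Gram–Schmidt, such an $S$ depends continuously on $g$ in $C^2$. The inequality therefore passes to the limit.

Finally, a constant rescaling $g\to\Omega^2g$ fixes $G_{ab}$ and multiplies $H_{ab}$ by $\Omega^{-2}$. So any metric with $R_{ab}k^ak^b<0$ somewhere has a source violating the NEC after a large rescaling. ∎

## III. Short waves as a geometrical fluid

### A. Waves on flat space

Expand around a constant Lorentzian metric $\eta$:

$$H[\eta+h]=H^{(1)}h+H^{(2)}(h,h)+O(h^3),$$

with $H^{(2)}$ symmetric and bilinear. For constant complex symmetric amplitudes, define $L$ and $Q$ by

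$$\begin{aligned}H^{(1)}(Ae^{i\xi\cdot x})&=(L_\xi A)\,e^{i\xi\cdot x},\\ H^{(2)}(Ae^{i\xi\cdot x},A'e^{i\xi'\cdot x})&=Q(\xi,A;\xi',A')\,e^{i(\xi+\xi')\cdot x}.\end{aligned}$$

Both are of degree four in the wave vectors. Put $q=\xi\cdot\xi$, $\tau=\operatorname{tr}A$, $v=A\xi$ and $s=A(\xi,\xi)$. The linearized curvature of $Ae^{i\xi\cdot x}$ is

$$\delta\mathrm{Ric}=\tfrac12\left(qA+\tau\,\xi\otimes\xi-\xi\odot v\right)e^{i\xi\cdot x},\qquad \delta R=(q\tau-s)\,e^{i\xi\cdot x}.\tag{10}$$

Inserting this in (5) gives

$$L_\xi A=\alpha\left(q^2A-q\,\xi\odot v+s\,\xi\otimes\xi\right)-\left(\tfrac\alpha3+2\beta\right)(q\tau-s)(q\eta-\xi\otimes\xi).\tag{11}$$

We call $(\xi,A)$ a *null mode* if $\xi$ is real and nonzero and $q=s=0$.

**Lemma 1.** *Let $(\xi,A)$ and $(\xi',A')$ be null modes.*

*(a) $L_\xi A=0$.*

*(b) $Q(\xi,A;-\xi,\bar A)=\alpha\,(v\cdot\bar v)\,\xi\otimes\xi$. Also $Q(\xi,A;\xi,A)=0$ if $v\cdot v=0$.*

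*(c) Suppose $\xi\cdot\xi'\ne0$. Put $\zeta=\xi+\xi'$, $P=\eta-\zeta\otimes\zeta/(\zeta\cdot\zeta)$ and $Q=Q(\xi,A;\xi',A')$. Then $L_\zeta J=-Q$ for*

$$J=-\frac1{(\zeta\cdot\zeta)^2}\left[\frac{Q-\frac13P\operatorname{tr}Q}{\alpha}-\frac{P\operatorname{tr}Q}{18\beta}\right],\tag{12}$$

*where the last term is omitted if $\beta=0$.*

*Proof.* Part (a) follows from (11).

(b) Suppose $A(\xi,\xi)=A'(\xi,\xi)=0$. The tensor $Q(\xi,A;\pm\xi,A')$ is a sum of metric contractions of $A$, $A'$ and four copies of $\xi$, with two free indices. In a nonzero term, no two copies of $\xi$ are contracted with each other, and each amplitude absorbs at most one copy. So each amplitude absorbs exactly one, and the other two copies carry the free indices. Hence

$$Q(\xi,A;\pm\xi,A')=c_\pm\,(A\xi\cdot A'\xi)\,\xi\otimes\xi$$

for constants $c_\pm$. This proves the second assertion.

We find $c_-$ by the averaged Lagrangian method [17]. Take $A$ real and $g=\eta+2\varepsilon A\cos(\xi\cdot x)$. For a general constant $\eta$, Eq. (10) gives the average over one period

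$$\begin{aligned}\langle\sqrt{-g}\,\mathcal L\rangle=\varepsilon^2\sqrt{-\eta}\,\Big\{&-\alpha\left[q^2(A\cdot A+\tau^2)-2q\,v\cdot v+2s^2-2q\tau s\right]\\&+2\beta_1(q\tau-s)^2\Big\}+O(\varepsilon^3).\end{aligned}\tag{13}$$

Vary $\eta^{ab}$ at fixed $\xi_a$ and $A_{ab}$, starting from a null mode. Only the term $q\,v\cdot v$ contributes. At order $\varepsilon^2$ the variation is

$$2\alpha\,\varepsilon^2\sqrt{-\eta}\,(v\cdot v)\,\xi_a\xi_b\,\delta\eta^{ab}.$$

Total derivatives average to zero, so the variation also equals $\langle\sqrt{-g}\,H_{ab}\,\delta g^{ab}\rangle$. By (a), at order $\varepsilon^2$ this is

$$2c_-\,\varepsilon^2\sqrt{-\eta}\,(v\cdot v)\,\xi_a\xi_b\,\delta\eta^{ab}.$$

Thus $c_-=\alpha$.

(c) Expand the identities (6) to bilinear order in the two waves. Since $H^{(1)}$ annihilates both waves, the first identity gives $Q\zeta=0$. If $\beta=0$, the second gives $\operatorname{tr}Q=0$.

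Now $\zeta\cdot\zeta=2\xi\cdot\xi'\neq0$. For a tensor with $J\zeta=0$, Eq. (11) reads

$$L_\zeta J=(\zeta\cdot\zeta)^2\left[\alpha\left(J-\tfrac13P\operatorname{tr}J\right)-2\beta P\operatorname{tr}J\right].$$

Since $\operatorname{tr}P=3$, the tensor (12) solves $L_\zeta J=-Q$. ∎

We use the lemma on a curved background as follows. Take a locally finite family of real phases $\theta_\mu$ and amplitudes $A_\mu$. It is closed under a conjugation $\mu\to\bar\mu$, with $\theta_{\bar\mu}=-\theta_\mu$ and $A_{\bar\mu}=\bar A_\mu$. Put $\xi_\mu=\nabla\theta_\mu$ and assume that:

- $(\xi_\mu,A_\mu)$ is a null mode at each point, with $v_\mu\cdot v_\mu=0$;
- $\xi_\mu\cdot\xi_\nu\ne0$ on the common support of $A_\mu$ and $A_\nu$, unless $\nu=\mu$ or $\nu=\bar\mu$.

Define $J_{\mu\nu}$ by (12) in each tangent space, and form the real tensors

$$h_1=\sum_\mu A_\mu e^{i\theta_\mu},\qquad h_2=\sum_\mu\sum_{\nu\ne\mu,\bar\mu}J_{\mu\nu}\,e^{i(\theta_\mu+\theta_\nu)}.\tag{14}$$

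In the expansion of $H[g+h]$, the terms free of the curvature of $g$ are the flat ones with $\partial$ replaced by $\nabla$. Reordering derivatives only produces curvature terms. Write $\doteq$ for equality of the parts in which all four derivatives act on exponentials. Lemma 1 gives

$$H^{(1)}h_1\doteq0,\qquad H^{(1)}h_2+H^{(2)}(h_1,h_1)\doteq\alpha\sum_\mu(v_\mu\cdot\bar v_\mu)\,\xi_\mu\otimes\xi_\mu.\tag{15}$$

The last expression does not oscillate, and it is a sum of positive null dusts. It is the matter needed to balance the negative energy of the waves.

### B. Proof of Theorem 1

*Choice of scale.* Let $p\in M$, and let $n$ be a unit vector orthogonal to $W$ at $p$. The method of characteristics gives a function $u$ near $p$ whose gradient $k$ is null and equals $W+n$ at $p$. Choose also a real field $l$ and a complex field $m$ with

$$l\cdot k=1,\qquad m\cdot k=m\cdot m=0,\qquad m\cdot\bar m=1.$$

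As $(p,n)$ ranges over a compact set, these fields can be taken on $g_+$-balls of a fixed radius. Their norms can be kept below a universal constant, and their derivatives are uniformly bounded.

Hence there is a continuous function $r_0:M\to(0,1)$ with the following property. For $r\le r_0(p)$, the ball $B(p,10r)$ is relatively compact and nearly Euclidean, and on it

$$\begin{aligned}r^j|\nabla^jX|&\le r^{1/2}&&(X=W,k,l,m;\ 1\le j\le4),\\ r^{j+2}|\nabla^j\mathrm{Riem}|&\le1&&(0\le j\le2).\end{aligned}\tag{16}$$

We are free to decrease $r_0$ later.

Let $d$ be the distance of $g_+$. The function

$$r(x)=\inf_y\,\left[r_0(y)+d(x,y)/100\right]$$

is positive, at most $r_0$, and $1/100$-Lipschitz. Choose a maximal disjoint family of balls $B(p_i,r_i/3)$, where $r_i=r(p_i)$. By maximality, the balls $B(p_i,r_i)$ cover $M$.

Put $B_i=B(p_i,2r_i)$. If $B_i$ meets $B_j$, then $r_i/r_j\le1.05$ and $B_i\subset B(p_j,10r_j)$. Comparing volumes, each $B_i$ meets at most $n_0$ others, with $n_0$ universal.

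Take cutoffs $\chi_i$, supported in $B_i$ and equal to one on $B(p_i,r_i)$, with $r_i^j|\nabla^j\chi_i|\le C$ for $j\le4$.

*Choice of directions.* At each $p_i$ we choose unit vectors $n_{iI}$, $I=1,\dots,4$, forming a regular tetrahedron in $W^\perp$. They determine fields $u_{iI},k_{iI},l_{iI},m_{iI}$ as above.

We proceed by induction on $i$. The earlier balls that meet $B_i$ determine at most $4n_0$ null lines at $p_i$, each spanned by a vector $W+n'$. A cap $1-n\cdot n'<c$ occupies a fraction $c/2$ of the sphere. So the rotations that put some vertex in one of these caps have Haar measure at most $8n_0c$. For $c=1/(16n_0)$, some rotation avoids all the caps.

Distinct vertices of one tetrahedron have $1-n\cdot n'=4/3$. By (16), products of the fields $k$ vary by $O(r_i^{1/2})$ over $B_i$. For small $r_0$ we therefore have

$$|k_{iI}\cdot k_{jI'}|\ge c/4\quad\text{on }B_i\cap B_j,\quad (i,I)\ne(j,I').\tag{17}$$

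A regular tetrahedron satisfies $\sum n_I=0$ and $\sum n_I\otimes n_I=\frac43(g+W\otimes W)$. Hence, on $B_i$,

$$\sum_Ik_{iI}\otimes k_{iI}=\tfrac43\,(4W\otimes W+g)+O(r_i^{1/2}).\tag{18}$$

*The metric.* Fix an integer $N\ge3/(1-\gamma)$, and set

$$\lambda_i=r_i^{-N},\qquad \kappa_i=r_i^{N-2}.$$

In (14), take the waves

$$\theta_\mu=\lambda_iu_{iI},\qquad A_\mu=\kappa_i\chi_i\;l_{iI}\odot m_{iI}$$

and their conjugates. Then $v_\mu=\kappa_i\lambda_i\chi_i\,m_{iI}$, so the hypotheses of (15) hold. Put $\tilde g=g+h_1+h_2$. The sums are locally finite, so $\tilde g$ is smooth.

We estimate on $B_i$, dropping the index $i$. Constants now depend only on $\alpha,\beta,\Lambda,N$.

The tensor (12) is bilinear in the amplitudes and homogeneous of degree zero in the wave vectors. Its denominators are controlled by (17). Thus $r^j|\nabla^jJ_{\mu\nu}|\le C\kappa^2$, and

$$|\nabla^jh_1|\le C\kappa\lambda^j,\qquad|\nabla^jh_2|\le C\kappa^2\lambda^j\qquad(j\le4).$$

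The tensor $E[\tilde g]$ is a sum of contractions of the $\nabla^jh$ and $\nabla^j\mathrm{Riem}$, with coefficients smooth in $h=h_1+h_2$. Each term has at most four derivatives, counting $\mathrm{Riem}$ as two. The terms not accounted for by (15) are of three kinds.

1. A derivative in $H^{(1)}h$ or $H^{(2)}(h_1,h_1)$ falls on an amplitude or on a wave vector. These terms are $O(\kappa\lambda^3/r)$.
2. A term of $H$ contains three or more factors of $h$, or contains $h_2$ together with another factor of $h$. These terms are $O(\kappa^3\lambda^4)$.
3. A term contains the curvature of $g$, or comes from $G_{ab}+\Lambda g_{ab}$. These terms are $O(\kappa\lambda^2r^{-2}+r^{-4})$.

Since $\kappa^2\lambda^4=r^{-2N-4}$ and $N\ge3$, all three are $O(r\,\kappa^2\lambda^4)$. Equations (15) and (18) now give

$$T[\tilde g]=\tfrac13\rho\,(4W\otimes W+g)+O\!\left(r^{1/2}\kappa^2\lambda^4\right),\qquad\rho=\frac{\alpha}{\pi G}\sum_j\kappa_j^2\lambda_j^4\chi_j^2 .\tag{19}$$

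Every point lies in a ball on which some $\chi_i=1$. There the error in (19) is at most $Cr^{1/2}\rho$, and $|\tilde g-g|\le Cr$. Decreasing $r_0$ gives (8) and makes $\tilde g$ Lorentzian.

Finally, on a given coordinate ball, each term of (14) supported in $B_i$ has $C^{0,\gamma}$ norm $O(\kappa_i\lambda_i^\gamma)=O(r_i)$. The constant may depend on the coordinate ball. A bounded number of terms is nonzero at any one point, so the Hölder norm of the sum is bounded by a constant times the largest such $r_i$. Decreasing $r_0$ near each ball of the family completes the proof. ∎

### C. Proof of Theorem 2

With bounded curvature, the linear terms are no longer dominated by the quadratic ones. They must be removed by transport equations.

For a given beam, complete $k$ to a null frame $(k,l,m,\bar m)$ with $l\cdot k=m\cdot\bar m=1$ and all other products zero. Since $\nabla_kk=0$, the frame can be taken parallel along $k$. Put $D=2\nabla_k+\Box u$, so that

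$$\Box(fe^{i\lambda u})=(i\lambda Df+\Box f)\,e^{i\lambda u}.\tag{20}$$

Let $E'$ be the linearization of $E$ at $g$.

**Lemma 2.** *If $D\psi=0$, there are symmetric tensors $A_0,A_1,A_2$, with $A_0k=\psi m$, such that*

$$h=\lambda^{-2}\left(A_0+\lambda^{-1}A_1+\lambda^{-2}A_2\right)e^{i\lambda u}$$

*satisfies $E'h=O(\lambda^{-1})$ on compact sets.*

*Proof.* Take the traceless tensors

$$\begin{aligned}A_0&=\psi\,l\odot m+Y,\qquad Y=y_+\,m\otimes m+y_-\,\bar m\otimes\bar m,\\ A_1&=l\odot w-(l\cdot w)\,m\odot\bar m+c_1\,l\otimes l,\qquad w\cdot k=0,\\ A_2&=c_2\,l\otimes l .\end{aligned}$$

In $e^{-i\lambda u}\delta R$, the coefficient of $\lambda^{-j}$ is $-A_j(k,k)$ plus an expression linear in the earlier amplitudes. It vanishes for $j=0$. We define $c_1$ and $c_2$ so that it vanishes for $j=1,2$. Then $\nabla^j\delta R=O(\lambda^{j-3})$.

Up to terms without derivatives of $h$,

$$2\,\delta R_{ab}=\nabla_a\nabla^ch_{cb}+\nabla_b\nabla^ch_{ca}-\Box h_{ab}.$$

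Write $\delta\mathrm{Ric}=(f_0+\lambda^{-1}f_1+\dots)e^{i\lambda u}$. Using $Yk=0$, we find

$$f_0=-\tfrac12\psi\,k\odot m,\qquad f_1=-\tfrac i2DY+k\odot y'-\tfrac12k\odot w+f_\psi .\tag{21}$$

Here $y'$ depends only on $Y$, and $f_\psi$ only on $\psi$. Note that $Df_0=0$.

By (5), $E'h$ is the sum of $-2\alpha\Box\,\delta\mathrm{Ric}$, second derivatives of $\delta R$, and a second-order operator applied to $h$. Let $\Pi$ be the algebraic map obtained from the principal part of that operator by replacing $\nabla$ with $ik$. By (20),

$$E'h=\left(Z+O(\lambda^{-1})\right)e^{i\lambda u},\qquad Z=-2\alpha\,(iDf_1+\Box f_0)+\Pi A_0 .\tag{22}$$

The remainder is a polynomial in $\lambda^{-1}$ with smooth coefficients, so (22) may be differentiated.

Two identities constrain $Z$. The linearization of $\nabla^aE_{ab}=0$ expresses $\nabla^a(E'h)_{ab}$ through $h$ and $\nabla h$, so this divergence is $O(\lambda^{-1})$. Therefore $Zk=0$. The linearization of $E^a{}_a=4\Lambda-R+6\beta\Box R$ gives $\operatorname{tr}E'h=O(\lambda^{-1})$. Therefore $\operatorname{tr}Z=0$. For every choice of $Y$ and $w$ it follows that

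$$Z=z_+\,m\otimes m+z_-\,\bar m\otimes\bar m+k\odot z,\qquad z\cdot k=0 .$$

Terms containing a factor $k$ do not contribute to $z_+=Z(\bar m,\bar m)$ or $z_-=Z(m,m)$. By (21) and (22),

$$z_\pm=-\alpha D^2y_\pm+(\text{terms algebraic and linear in }y_+,y_-)+(\text{terms depending only on }\psi).$$

So $z_\pm=0$ is a linear system of ordinary differential equations along the rays. Solve it with zero data on the transversal hypersurface.

Let $z^{(0)}$ be the resulting value of $z$ when $w=0$. For general $w$, Eqs. (21) and (22) give

$$Z=k\odot\left(z^{(0)}+i\alpha Dw\right).$$

Solve $i\alpha Dw=-z^{(0)}$ with zero data. Then $D(w\cdot k)=0$, so $w\cdot k=0$ as required, and $Z=0$. ∎

To prove Theorem 2, put $\psi_I=(4\pi G\rho_I/\alpha)^{1/2}$. The conservation law of the beam is equivalent to $D\psi_I=0$.

Let $h_1$ be the sum of the waves given by Lemma 2 and their complex conjugates. Their leading amplitudes $\lambda^{-2}A_0$, with phases $\lambda u_I$, are null modes with $v=\lambda^{-1}\psi_Im_I$. Construct $h_2$ from these leading amplitudes by (14), and put $g_\lambda=g+h_1+h_2$. Then

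$$\nabla^jh_1=O(\lambda^{j-2}),\qquad \nabla^jh_2=O(\lambda^{j-4}).$$

Now expand $E[g_\lambda]-E[g]$. The term $E'h_1$ is $O(\lambda^{-1})$ by Lemma 2. The only other terms that are not $O(\lambda^{-1})$ are those in the second relation of (15). Hence

$$E[g_\lambda]=E[g]+2\alpha\sum_I\psi_I^2\,k_I\otimes k_I+O(\lambda^{-1}),$$

which is (9). ∎

## IV. Examples: repulsive gravity with ordinary sources

*Accelerated expansion.* Take $\Lambda=0$ and the de Sitter metric

$$g=-dt^2+\cosh^2\!t\;d\Omega_3^2 .$$

By Theorem 1 it is a uniform limit, for all times, of solutions that strictly obey the SEC. For $\epsilon\le1/2$ their light cones lie inside those of $-4dt^2+\cosh^2\!t\,d\Omega_3^2$, so they are uniformly globally hyperbolic. By [2], no such sequence exists in GR. Theorem 1 is therefore false for $\alpha=\beta=0$, although it holds for every $\alpha>0$.

*Wormholes and time machines.* Take the Ellis wormhole [18],

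$$g=-dt^2+dx^2+(x^2+x_0^2)\,d\Omega_2^2,$$

with $W=\partial_t$ and $\epsilon\le1/2$. The same comparison of cones shows that $\tilde g$ is globally hyperbolic. The radial curve $x=t/2$ remains timelike and passes from one end to the other. For small $\epsilon$, the source obeys all the energy conditions at every point of the spacetime.

Likewise, a closed timelike curve of any metric remains timelike for $\tilde g$ when $\epsilon$ is small.

*A bounce with dilute dust.* Take $\beta=\Lambda=0$ and

$$g=a^2(-dt^2+d\mathbf x^2),\qquad a=a_0\left(1+t^2/t_0^2\right).$$

This metric is conformally flat, so $H_{ab}=0$. The tensor $T[g]$ is a perfect fluid with density and pressure

$$\rho=\frac{\rho_0}{a^3}-\frac{\rho_0a_0}{a^4},\qquad p=-\frac{\rho_0a_0}{3a^4},\qquad 8\pi G\rho_0=\frac{12a_0}{t_0^2}.$$

Thus $R_{ab}k^ak^b<0$ at $t=0$. Bounces driven by such a negative radiation term are familiar in higher-derivative cosmology [19].

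For a regular tetrahedron $\mathbf n_I$, the functions $u_I=t+\mathbf n_I\cdot\mathbf x$ and $\rho_I=c/a^2$ define four beams. Their sum is a radiation fluid of density $4c/a^4$.

If $4c=\rho_0a_0$, Theorem 2 gives metrics converging to the bounce in $C^{1,\gamma}$ on any compact set, with sources converging uniformly to pressureless dust. If $4c>\rho_0a_0$, the limiting source is dust plus positive radiation, and the energy conditions hold strictly for large $\lambda$. The density at the bounce can be made as small as desired by increasing $t_0$.

## V. Discussion and conclusions

Reference [3] showed that the energy conditions need not imply attractive gravity once the field equations are modified. For the theory (3) we have shown that every spacetime lies arbitrarily close to a solution obeying all of them. Any consequence of the energy conditions that passes to uniform limits of metrics must therefore hold for every metric. Since light cones are conformally invariant, a change of conformal frame cannot restore a restriction of this kind on the causal structure.

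Locally the boundary is sharp: the conditions can be met by approximation in $C^{1,\gamma}$ for every $\gamma<1$, and they are preserved in $C^2$. The Einstein term is of lower order in all the proofs, so the results also hold in pure quadratic and conformal Weyl gravity with the same sign of $\alpha$.

The results have the following limits.

- The sources are smooth conserved tensors close to simple fluids. We have not derived them from a specified matter Lagrangian.
- The waves have frequencies far above $m_2$. The theorems concern (3) as a classical theory in its own right, and do not apply when it is used only as a low-energy expansion.
- In Theorem 1 the density diverges as $\epsilon\to0$ and does not decay in asymptotic regions. We make no claim about stability or geodesic completeness.
- For $\alpha<0$ the dust in (15) has the opposite sign, and we do not know whether Theorem 1 holds.

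A singularity theorem or censorship theorem for quadratic gravity must rest on hypotheses or conclusions that are sensitive to these corrugations. Bounds on the metric, the curvature and the matter density are not enough to recover local focusing, as Theorem 2 shows.
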